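% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads
\topmatter
\title
Bounded ergodic cocycles with values \\ in amenable groups: a short proof
\endtitle

\abstract
Consider an ergodic nonsingular action of a countable amenable group on a nonatomic standard probability space.
We give a short proof that it has a bounded ergodic cocycle with values in any compactly generated amenable locally compact second countable group $G$.
For free actions and [FIA]-groups $G$ this is a theorem of Danilenko.
The proof combines Baire's theorem with truncation of words in a free group.
\endabstract
\endtopmatter

\document

\head 0. Introduction
\endhead

Throughout the paper, a countable group $\Gamma$ acts ergodically by nonsingular transformations of a nonatomic standard probability space $(X,\mu)$, and $G$ is a locally compact second countable group with a left Haar measure $\lambda_G$.
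A $G$-valued {\it cocycle} is a family $\alpha=(\alpha_\gamma)_{\gamma\in\Gamma}$ of measurable maps $X\to G$ with
$$
\alpha_{\gamma\beta}(x)=\alpha_\gamma(\beta x)\alpha_\beta(x)\qquad\text{for all $\gamma,\beta\in\Gamma$ and a.e. $x$.}\tag0-1
$$
We write $Z^1(\Gamma,G)$ for the set of cocycles.
A cocycle $\alpha$ is {\it ergodic} if the skew product action
$$
\gamma_\alpha(x,g):=(\gamma x,\alpha_\gamma(x)g)
$$
of $\Gamma$ on $(X\times G,\mu\times\lambda_G)$ is ergodic.
It is {\it bounded} if each $\alpha_\gamma$ takes almost all of its values in a compact set, which may depend on $\gamma$.

For amenable $\Gamma$, ergodic $G$-valued cocycles exist exactly when $G$ is amenable.
See \cite{Her}, \cite{GoSi}, \cite{AaWe1}, together with \cite{Co--We}, for the sufficiency and \cite{Zi} for the necessity.
The passage from $\Bbb Z$ to other groups goes through an orbit equivalence, which need not preserve boundedness.
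Aaronson and Weiss \cite{AaWe2} constructed bounded ergodic cocycles for probability preserving $\Bbb Z^d$-actions and closed subgroups $G\subset\Bbb R^D$.
Danilenko \cite{Da, Theorem~0.1} extended their result to free nonsingular actions of amenable groups and to compactly generated [FIA]-groups $G$.
Here $G$ is an {\it {\rm[FIA]}-group} if its inner automorphisms form a relatively compact subgroup of $\operatorname{Aut}G$.

An [FIA]-group is a product of $\Bbb R^n$ and a compact-by-discrete group whose discrete quotient has finite conjugacy classes (see \cite{Da, \S0}).
Hence it is amenable.
Danilenko's theorem is therefore contained in the following one, in which the action need not be free.

\proclaim{Theorem 0.1}
If $\Gamma$ is amenable and $G$ is amenable and compactly generated, then $Z^1(\Gamma,G)$ contains a bounded ergodic cocycle.
\endproclaim

For finitely generated $\Gamma$, compact generation of $G$ is also necessary \cite{Da, \S0}.
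So in that case Theorem~0.1 covers every possible $G$.
It follows from a statement that prescribes the values of the cocycle on generators.

\proclaim{Theorem 0.2}
Suppose that $\Gamma$ and $G$ are amenable.
Let $\Sigma$ be a symmetric generating subset of $\Gamma$, and let $H\subset G$ be a countable symmetric set that generates a dense subgroup.
\roster
\item"(i)" If $\Sigma$ is finite, some ergodic $\alpha\in Z^1(\Gamma,G)$ satisfies
$$
\alpha_\sigma(x)\in\{1\}\cup H\qquad\text{for all $\sigma\in\Sigma$ and a.e. $x$.}
$$
\item"(ii)" If $\Sigma$ is infinite, there are finite sets $K_\sigma\subset G$ and an ergodic $\alpha\in Z^1(\Gamma,G)$ with
$$
\alpha_\sigma(x)\in K_\sigma\cup H\qquad\text{for all $\sigma\in\Sigma$ and a.e. $x$.}
$$
\endroster
\endproclaim

This contains \cite{Da, Theorem~0.2}, where $G$ is an [FIA]-group and the conclusions have the larger set $\bigcup_{g\in G}gHg^{-1}$ in place of $H$.

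As in \cite{AaWe2} and \cite{Da}, the cocycle is a limit of coboundaries with controlled increments.
Each step multiplies a transfer function $f$ by an almost invariant map $\phi$ and repairs the product near the jumps of $\phi$.
We depart from those papers in two ways.

First, we test ergodicity against functions from $L^1(X\times G)$, rather than through essential values.
For a coboundary the test is an explicit integral, and multiplication by $\phi$ averages it over translates in $G$.
No points of $X$ have to be matched with each other, so the Radon-Nikodym cocycle and conditional measures never appear.

Second, we let $f$ and $\phi$ take values in a free group.
The repair is then a single formula: keep only the last $r$ letters of the word $f(x)\phi(x)$, where $r$ is the distance from $x$ to the jumps of $\phi$.
There are no towers or finite subrelations to carry from step to step, and parts (i) and (ii) are proved together.

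The other ingredients are known.
Baire's theorem in a closure of coboundaries, and a cut-off by the word distance, are used for the topological problem in \cite{AaWe2, \S1}.
The use of almost invariant sets to build cocycles goes back to \cite{Sc} and \cite{JoSc}.
Lemma~1.3 is a form of the Glicksberg-Reiter theorem (see \cite{Gl}, \cite{Gr}).
We prove everything we need, apart from textbook analysis and the two facts (Fa1) and (Fa2) stated in \S1.

Theorem~0.2 also extends \cite{Da, Corollary~0.3} on norm bounded cocycles.

\proclaim{Corollary 0.3}
Let $\Gamma$, $G$ and $H$ be as in Theorem~\rom{0.2}, and let $\|.\|$ be a norm on $G$ that is bounded on $H$.
Then there is an ergodic $\alpha\in Z^1(\Gamma,G)$ such that $x\mapsto\|\alpha_\gamma(x)\|$ is essentially bounded for every $\gamma\in\Gamma$.
\endproclaim

\head 1. Cocycles, invariant functions and amenability
\endhead

In \S1 and \S2 we work under the hypotheses of Theorem~0.2.
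All $L^p$-spaces are real, and $L^1_0$ is the subspace of $L^1$ consisting of the functions with zero integral.
We often use, without comment, two consequences of nonsingularity:
\roster
\item"---" if $\mu(A_n)\to0$ then $\mu(\gamma A_n)\to0$ for each $\gamma\in\Gamma$;
\item"---" composition with an invertible nonsingular transformation is weak$^*$ continuous on $L^\infty$.
\endroster

\subhead Cocycles with values in a free group\endsubhead
Let $F$ be the discrete free group with basis $(a_h)_{h\in H}$.
The homomorphism $\pi:F\to G$ given by $\pi(a_h):=h$ has dense image.
For $w\in F$ and $g\in G$ we abbreviate $\pi(w)g$ to $wg$.
Thus each $\alpha\in Z^1(\Gamma,F)$ defines transformations $\gamma_\alpha$ of $X\times G$, namely those of the cocycle $\pi\circ\alpha\in Z^1(\Gamma,G)$.

The space $\Cal M(X,F)$ of measurable maps $X\to F$, taken mod $0$, is complete in the metric $\mu\{f\ne f'\}$.
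Equation \thetag{0-1} defines a closed subset of $\Cal M(X,F)^\Gamma$.
Hence $Z^1(\Gamma,F)$ is completely metrizable, and $\alpha^{(n)}\to\alpha$ means that $\mu\{\alpha^{(n)}_\gamma\ne\alpha_\gamma\}\to0$ for every $\gamma$.
The {\it coboundary} $\Delta f$ of $f\in\Cal M(X,F)$ is the cocycle $\Delta_\gamma f(x):=f(\gamma x)f(x)^{-1}$.

\subhead A test for ergodicity\endsubhead
For $u\in L^1_0(X\times G)$, let $\Cal E(u)$ be the set of those $\alpha\in Z^1(\Gamma,F)$ for which some $\Phi\in L^\infty(X\times G)$ satisfies
$$
\|\Phi\|_\infty\le1,\qquad \int u\Phi\ge1,\qquad \Phi\circ\gamma_\alpha=\Phi\ \text{ for all $\gamma\in\Gamma$}.\tag1-1
$$
For $f\in\Cal M(X,F)$, put
$$
u_f(g):=\int_Xu(x,f(x)g)\,d\mu(x).
$$
The map $(x,g)\mapsto(x,f(x)g)$ preserves $\mu\times\lambda_G$, so $u_f\in L^1_0(G)$.

\proclaim{Lemma 1.1}
\roster
\item"(i)" The set $\Cal E(u)$ is closed.
\item"(ii)" If $\alpha\notin\Cal E(u)$ for all $u$ from a dense subset of $L^1_0(X\times G)$, then $\pi\circ\alpha$ is ergodic.
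\item"(iii)" If $\|u_f\|_1<1$ then $\Delta f\notin\Cal E(u)$.
\endroster
\endproclaim

\demo{Proof}
(i) Let $\alpha^{(n)}\to\alpha$, and let $\Phi_n$ satisfy \thetag{1-1} for $\alpha^{(n)}$.
Passing to a subsequence, assume that $\Phi_n\to\Phi$ weak$^*$.
The function $\Phi_n\circ\gamma_\alpha-\Phi_n$ is bounded by $2$ and vanishes off $\{\alpha^{(n)}_\gamma\ne\alpha_\gamma\}\times G$, so it tends to $0$ weak$^*$.
Hence $\Phi$ satisfies \thetag{1-1} for $\alpha$.

(ii) Otherwise there is a nonconstant invariant $\Phi$ with $\|\Phi\|_\infty\le1$.
Only constants annihilate $L^1_0(X\times G)$, so $\{u\in L^1_0(X\times G)\mid\int u\Phi>1\}$ is a nonempty open set.
It meets the given dense subset, a contradiction.

(iii) Let $\Phi$ be invariant under the skew product of $\Delta f$, with $\|\Phi\|_\infty\le1$.
Then $\Phi(\gamma x,f(\gamma x)g)=\Phi(x,f(x)g)$ a.e. for all $\gamma$.
Since $\Gamma$ is ergodic on $X$, we have $\Phi(x,f(x)g)=\psi(g)$ a.e. for a function $\psi$ with $\|\psi\|_\infty\le1$.
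Therefore $\int u\Phi=\int_Gu_f\psi\,d\lambda_G<1$.
\qed
\enddemo

\subhead Two consequences of amenability\endsubhead
Amenability enters only through the following facts.
\roster
\item"(Fa1)" Off an invariant null set, the orbit equivalence relation of a nonsingular action of a countable amenable group is an increasing union of Borel equivalence relations $\Cal S_n$ with finite classes \cite{Co--We}.
\item"(Fa2)" A continuous affine action of an amenable locally compact group on a nonempty compact convex subset of a locally convex space has a fixed point \cite{Gr, \S3.3}.
\endroster

\proclaim{Lemma 1.2}
Let $\nu$ be a probability measure on a finite set $P$.
There are measurable maps $\phi_n:X\to P$ such that
\roster
\item"(a)" $\mu\{\phi_n\circ\gamma\ne\phi_n\}\to0$ for each $\gamma\in\Gamma$, and
\item"(b)" $1_{\{\phi_n=b\}}\to\nu(b)$ weak$^*$ in $L^\infty(X)$ for each $b\in P$.
\endroster
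\endproclaim

\demo{Proof}
Take $\Cal S_n$ from (Fa1) and regard $X$ as a Borel subset of $[0,1]$.
The Borel map $s_n$ that sends $x$ to the least point of its $\Cal S_n$-class is finite-to-one, so $\mu\circ s_n^{-1}$ is nonatomic.
Cut $[0,1]$ into intervals of $\mu\circ s_n^{-1}$-measures $\nu(b)$, $b\in P$, and let $\phi_n(x)$ be the label of the interval containing $s_n(x)$.
Then (a) holds because the sets $\{x\mid(\gamma x,x)\notin\Cal S_n\}$ decrease to a null set.
By (a), each weak$^*$ limit point of the sequence $1_{\{\phi_n=b\}}$ is $\Gamma$-invariant, hence constant.
Its integral is $\nu(b)$, which gives (b).
\qed
\enddemo

\proclaim{Lemma 1.3}
For each $v\in L^1_0(G)$ there is a probability measure $\nu$ on a finite set $P\subset F$ such that
$$
\int_G\Big|\sum_{b\in P}\nu(b)v(bg)\Big|\,d\lambda_G(g)<1.
$$
\endproclaim

\demo{Proof}
If not, the Hahn-Banach theorem gives $\psi\in L^\infty(G)$ with $\|\psi\|_\infty\le1$ and
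$$
\int_Gv(bg)\psi(g)\,d\lambda_G(g)\ge1\tag1-2
$$
for all $b\in\pi(F)$.
Translation is continuous in $L^1(G)$, so \thetag{1-2} holds for all $b\in G$.
The functions $\psi$ in the unit ball of $L^\infty(G)$ that satisfy \thetag{1-2} for all $b\in G$ thus form a nonempty weak$^*$ compact convex set.
The group $G$ acts on this set continuously by left translations.
By (Fa2), the set contains a left invariant, hence constant, function.
This contradicts $\int v\,d\lambda_G=0$.
\qed
\enddemo

\head 2. Truncation lemma
\endhead

We identify the elements of $F$ with reduced words and write $|w|$ for the length of $w$.
A {\it subword} is a block of consecutive letters, possibly empty.
For an integer $r\ge0$, the {\it truncation} $[w]_r$ consists of the last $r$ letters of $w$, with $[w]_r:=w$ if $r\ge|w|$.

\proclaim{Lemma 2.1}
If $|r'-r|\le1$ then $[w']_{r'}[w]_r^{-1}$ has length at most $1$ or is a subword of $w'w^{-1}$.
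\endproclaim

\demo{Proof}
Write $w=pc$ and $w'=p'c$, where $c$ is the longest common suffix of $w$ and $w'$.
Then $p'p^{-1}$ is the reduced form of $w'w^{-1}$.
If $r,r'\ge|c|$, then $[w]_r=qc$ and $[w']_{r'}=q'c$ for some suffixes $q$ of $p$ and $q'$ of $p'$, and $q'q^{-1}$ is a subword of $p'p^{-1}$.
Otherwise $r,r'\le|c|$.
Then both truncations are suffixes of $c$, and $[w']_{r'}[w]_r^{-1}$ has length $|r'-r|$.
\qed
\enddemo

We now fix the sets $L_\sigma\subset F$ of permitted increments.
If $\Sigma$ is finite, let every $L_\sigma$ be the set of words of length at most $1$.
If $\Sigma=\{\sigma_1,\sigma_2,\dots\}$ is infinite, choose finite sets $F_1\subset F_2\subset\cdots$ with union $F$, and let $L_{\sigma_j}$ consist of the words of length at most $1$ and the subwords of elements of $F_j$.
In both cases
\roster
\item"(L1)" $L_\sigma$ contains all words of length at most $1$ and all subwords of its own elements;
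\item"(L2)" each word belongs to $L_\sigma$ for all but finitely many $\sigma\in\Sigma$.
\endroster

\definition{Definition 2.2}
A map $f\in\Cal M(X,F)$ is {\it admissible} if it has finite range and $\Delta_\sigma f(x)\in L_\sigma$ for all $\sigma\in\Sigma$ and a.e. $x$.
\enddefinition

The next lemma is the only place where boundedness has to be looked after.

\proclaim{Lemma 2.3}
Let $f$ be admissible, let $P\subset F$ be finite, and let $\phi_n:X\to P$ satisfy Lemma~\rom{1.2(a)}.
Then there are admissible maps $f_n$ such that $\mu\{f_n\ne f\phi_n\}\to0$ and $\Delta f_n\to\Delta f$.
\endproclaim

\demo{Proof}
Let $W$ be the finite set of all truncations of the words from $f(X)P$, and let $\ell:=\max_{w\in W}|w|$.
By (L2), there is a finite symmetric $\Sigma_0\subset\Sigma$ such that $WW^{-1}\subset L_\sigma$ for all $\sigma\in\Sigma\setminus\Sigma_0$.
(For finite $\Sigma$ one may take $\Sigma_0=\Sigma$.)
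With the convention $\Sigma_0^0:=\{1\}$, define
$$
\align
D_n&:=\{x\in X\mid\phi_n(\sigma x)\ne\phi_n(x)\text{ for some }\sigma\in\Sigma_0\},\\
r_n(x)&:=\min\big(\{\ell\}\cup\{k\ge0\mid x\in\Sigma_0^kD_n\}\big),\\
f_n(x)&:=[f(x)\phi_n(x)]_{r_n(x)}.
\endalign
$$
Off the set $\bigcup_{k<\ell}\Sigma_0^kD_n$ we have $r_n=\ell$, and hence $f_n=f\phi_n$.
Since $\mu(D_n)\to0$, and neither $\ell$ nor $\Sigma_0$ depends on $n$, it follows that $\mu\{f_n\ne f\phi_n\}\to0$.
Moreover, for every $\gamma\in\Gamma$,
$$
\Delta_\gamma(f\phi_n)(x)=\Delta_\gamma f(x)\qquad\text{whenever }\phi_n(\gamma x)=\phi_n(x).\tag2-1
$$
Together with Lemma~1.2(a), this yields $\Delta f_n\to\Delta f$.

It remains to check that $f_n$ is admissible.
Its values lie in $W$, which settles the case $\sigma\notin\Sigma_0$.
Let $\sigma\in\Sigma_0$.
As $\Sigma_0$ is symmetric, $|r_n(\sigma x)-r_n(x)|\le1$.
If $\phi_n(\sigma x)\ne\phi_n(x)$, then both $x$ and $\sigma x$ lie in $D_n$, so $f_n(x)=f_n(\sigma x)=1$.
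If $\phi_n(\sigma x)=\phi_n(x)$, then by \thetag{2-1} and Lemma~2.1 the word $\Delta_\sigma f_n(x)$ has length at most $1$ or is a subword of $\Delta_\sigma f(x)$.
In either case (L1) gives $\Delta_\sigma f_n(x)\in L_\sigma$ for a.e. $x$.
\qed
\enddemo

\head 3. Proofs of the theorems
\endhead

\demo{Proof of Theorem~\rom{0.2}}
Let $\Cal C$ be the closure in $Z^1(\Gamma,F)$ of the set $\{\Delta f\mid f\text{ is admissible}\}$.
It is completely metrizable, and it is nonempty because $f\equiv1$ is admissible.
Every $\alpha\in\Cal C$ satisfies $\alpha_\sigma(x)\in L_\sigma$ a.e. for all $\sigma\in\Sigma$.
The set $\pi(L_\sigma)$ equals $\{1\}\cup H$ if $\Sigma$ is finite, and it is the union of $H$ and a finite set if $\Sigma$ is infinite.
So it suffices to find $\alpha\in\Cal C$ with $\pi\circ\alpha$ ergodic.

We claim that $\Cal C\setminus\Cal E(u)$ is dense in $\Cal C$ for every $u\in L^1_0(X\times G)$.
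Let $f$ be admissible.
Apply Lemma~1.3 to $v:=u_f$ to obtain $P$ and $\nu$.
Then take $\phi_n$ from Lemma~1.2 and $f_n$ from Lemma~2.3.
For a.e. $g\in G$, each function $x\mapsto u(x,f(x)bg)$, $b\in P$, is integrable.
Hence, by Lemma~1.2(b),
$$
u_{f\phi_n}(g)=\sum_{b\in P}\int_{\{\phi_n=b\}}u(x,f(x)bg)\,d\mu(x)\longrightarrow\sum_{b\in P}\nu(b)u_f(bg).
$$
This convergence is dominated by $\sum_{b\in P}\int_X|u(x,f(x)bg)|\,d\mu(x)$, which is an integrable function of $g$.
Therefore $\lim_n\|u_{f\phi_n}\|_1<1$ by the choice of $\nu$.
Next, the left invariance of $\lambda_G$ gives
$$
\|u_{f_n}-u_{f\phi_n}\|_1\le2\int_{\{f_n\ne f\phi_n\}\times G}|u|\,d(\mu\times\lambda_G)\longrightarrow0.
$$
Thus $\|u_{f_n}\|_1<1$ for all large $n$, and then $\Delta f_n\in\Cal C\setminus\Cal E(u)$ by Lemma~1.1(iii).
Since $\Delta f_n\to\Delta f$, and such $\Delta f$ are dense in $\Cal C$, the claim follows.

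By Lemma~1.1(i), the sets $\Cal C\setminus\Cal E(u)$ are also open in $\Cal C$.
Let $u$ run through a countable dense subset of $L^1_0(X\times G)$.
By Baire's theorem, the corresponding sets have a common point $\alpha$.
By Lemma~1.1(ii), $\pi\circ\alpha$ is ergodic.
\qed
\enddemo

\demo{Proof of Theorem~\rom{0.1} and Corollary~\rom{0.3}}
For the theorem, take a compact symmetric set $K$ generating $G$, and let $H$ be a countable symmetric dense subset of $K$.
Then $H$ generates a dense subgroup.
For the corollary, use the given $H$.
Choose any symmetric generating set $\Sigma$ of $\Gamma$, and let $\alpha$ be the ergodic cocycle from Theorem~0.2.
By \thetag{0-1}, for each $\gamma\in\Gamma$ there are $m\in\Bbb N$ and a finite set $Q\subset G$ such that $\alpha_\gamma(x)\in(Q\cup H)^m$ for a.e. $x$.
This set is relatively compact in the setting of the theorem.
In the setting of the corollary it is norm bounded, by the triangle inequality.
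\qed
\enddemo

\Refs
\widestnumber\key{Co--We}

\ref\key AaWe1
\by J. Aaronson and B. Weiss
\paper On Herman's theorem for ergodic, amenable group extensions of endomorphisms
\jour Ergodic Theory Dynam. Systems \vol 24 \yr 2004 \pages 1283--1293
\endref

\ref\key AaWe2
\by J. Aaronson and B. Weiss
\paper On the bounded cohomology of ergodic group actions
\paperinfo arXiv:1712.05196
\endref

\ref\key Co--We
\by A. Connes, J. Feldman and B. Weiss
\paper An amenable equivalence relation is generated by a single transformation
\jour Ergodic Theory Dynam. Systems \vol 1 \yr 1981 \pages 431--450
\endref

\ref\key Da
\by A. I. Danilenko
\paper On the bounded cohomology for ergodic nonsingular actions of amenable groups
\paperinfo arXiv:1909.00620
\endref

\ref\key Gl
\by I. Glicksberg
\paper On convex hulls of translates
\jour Pacific J. Math. \vol 13 \yr 1963 \pages 97--113
\endref

\ref\key GoSi
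\by V. Ya. Golodets and S. D. Sinel'shchikov
\paper Locally compact groups appearing as ranges of cocycles of ergodic $\Bbb Z$-actions
\jour Ergodic Theory Dynam. Systems \vol 5 \yr 1985 \pages 47--57
\endref

\ref\key Gr
\by F. P. Greenleaf
\book Invariant means on topological groups and their applications
\publ Van Nostrand \publaddr New York \yr 1969
\endref

\ref\key Her
\by M. Herman
\paper Construction de diff\'eomorphismes ergodiques
\paperinfo unpublished manuscript
\endref

\ref\key JoSc
\by V. F. R. Jones and K. Schmidt
\paper Asymptotically invariant sequences and approximate finiteness
\jour Amer. J. Math. \vol 109 \yr 1987 \pages 91--114
\endref

\ref\key Sc
\by K. Schmidt
\paper Asymptotically invariant sequences and an action of $SL(2,\Bbb Z)$ on the $2$-sphere
\jour Israel J. Math. \vol 37 \yr 1980 \pages 193--208
\endref

\ref\key Zi
\by R. J. Zimmer
\paper Amenable ergodic group actions and an application to Poisson boundaries of random walks
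\jour J. Funct. Anal. \vol 27 \yr 1978 \pages 350--372
\endref

\endRefs
\enddocument
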